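\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{statement}{Statement}[section]
\newtheorem{theorem}{Theorem}

\newcommand\R{\mathbb R}
\newcommand\E{\mathsf E}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\tr{tr}

\title{Walsh functions, low-rank tensors and $L_p$-approximation: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of Malykhin's theorem on the Walsh system:
$$
d_{n^{1-\delta}}(\{w_1,\ldots,w_n\},L_p[0,1])\le n^{-\delta},\quad 1\le p<2.
$$
The proof follows one multiplicative quantity, the geometric mean of the
relative rank and the norm of a matrix. It needs no interpolation, counting or
tail estimates, and it gives $\delta\asymp 2-p$, which is the optimal order.

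We also reprove his lower bound for the $L_1$-approximation of trigonometric
polynomials by sums of products $u^1(x_1)\cdots u^d(x_d)$, and hence the sharp
bounds for classes of mixed smoothness. Here Warren's theorem on sign patterns
is replaced by an elementary inequality between the trace and the rank.
\end{abstract}

\section{Introduction}

The paper~\cite{M22} by Yu.~Malykhin contains an upper bound for the widths of
the Walsh system and lower bounds for approximation by tensor products. Both
were obtained with tools from Complexity Theory. Our aim is to prove them by
simpler means.

Below we recall the theorems and explain what is borrowed and what is new.
Theorem~\ref{th_walsh} is proved in Section~\ref{sec_walsh}. The other two
theorems are proved, independently of it, in Sections~\ref{sec_tensor}
and~\ref{sec_smooth}.

\paragraph{Widths of the Walsh system.}
For a subset $W$ of a normed space $X$, the Kolmogorov width is
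$$
d_m(W,X):=\inf_{\dim Q\le m}\;\sup_{f\in W}\;\inf_{g\in Q}\|f-g\|_X,
$$
where $Q$ runs over linear subspaces of $X$. In $L_2$ the width of $n$
orthonormal functions equals $(1-m/n)^{1/2}$. For $p<2$ it can be much smaller.
The next result is \cite[Theorem~1]{M22}, with an explicit exponent added.

\begin{theorem}
\label{th_walsh}
Let $1\le p<2$, $\alpha:=1/p-1/2$ and $\delta:=\alpha/35$. For all large $n$
the Walsh--Paley functions satisfy
$$
d_{n^{1-\delta}}(\{w_1,\ldots,w_n\},L_p[0,1])\le n^{-\delta}.
$$
\end{theorem}

No exponent $\delta>\alpha$ is possible, since the width of order $n/2$ is at
least $c(p)n^{-\alpha}$, see~\cite[Theorem~1.1]{M26}.

The original proof rests on the construction of Alman and Williams~\cite{AW17}.
One interpolates $(-1)^j$ by a polynomial, counts monomials, counts the entries
where the interpolation fails, and estimates the polynomial at those entries.
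This gives $\delta$ of order $\alpha^2/\log^2(1/\alpha)$. Recently
Malykhin~\cite{M26} proved a stronger theorem: the $n$ characters of any finite
abelian group can be approximated with error $n^{-\alpha+\eta}$ in dimension
$n^{1-a(\eta)}$. For products of small groups his argument~\cite[\S3.3]{M26}
again uses interpolation, together with Hoeffding's inequality. We do not
recover that optimal error.

We borrow two devices from the closest earlier work. The first is to lower the
rank by subtracting a multiple of the identity matrix. It is folklore in matrix
rigidity (see~\cite[\S1.6]{AL25}), and A.~Sinai~\cite{S26} applied it to
$L_p$-widths. The second is to expand a Kronecker product of sums ``low rank
plus small'' and keep a part of the terms, see~\cite[\S3.1]{M26} and, for the
Hamming metric,~\cite[\S7]{A21}. In~\cite[\S3.1]{M26} the terms are selected by
a threshold and then counted. With $s$ factors the count costs $2^s$, which
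cancels all the rank saved by the first device. To reach Theorem~\ref{th_walsh}
in that way, one would first need a separate round of rank reduction, such
as~\cite[Lemma~3]{S26}.

What we add is the selection rule: \textit{a term is kept if its relative rank
does not exceed its norm}. Each term then costs the smaller of these two
numbers. This is at most their geometric mean, and the sum of the geometric
means factorizes. (The same step gives the Bhattacharyya bound in hypothesis
testing.) The threshold, the count and the preliminary round all disappear.

It was asked in~\cite{M22} whether the trigonometric system can be approximated
in a similar way. This was confirmed in~\cite{S26} and, with a power rate,
in~\cite{M26}. Our rule gives a short proof of a power rate as well, see
Statement~\ref{stm_trig}.

\paragraph{Tensor rank and multivariate approximation.}
For a function of $d$ variables let
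$$
\Theta_m(f,L_q):=\inf\Bigl\|f-\sum_{s=1}^m u^{1,s}(x_1)\cdots u^{d,s}(x_d)\Bigr\|_{L_q},
$$
where the infimum is over real measurable $u^{j,s}$. For a class of functions we
take the supremum over $f$. Let $\mathcal T(\mathbf n)_\infty$ consist of the
real trigonometric polynomials of degree at most $n_j$ in $x_j$ that are bounded
by $1$ in modulus. Let $W^{\mathbf r}_p$, $\mathbf r=(r,\ldots,r)$, be the
periodic class of bounded mixed derivative (see Section~\ref{sec_smooth}). The
next two results are \cite[Theorems~2 and~3]{M22}.

\begin{theorem}
\label{th_poly}
For each $d$ there are $c_1(d),c_2(d)>0$ such that for all $\mathbf n\in\mathbb N^d$
$$
\Theta_m(\mathcal T(\mathbf n)_\infty,L_1[-\pi,\pi]^d)\ge c_2(d)
\quad\mbox{whenever}\quad m\le c_1(d)\frac{n_1\cdots n_d}{\max n_j}.
$$
\end{theorem}

\begin{theorem}
\label{th_mixed}
If $d\ge2$, $r>0$ and $1\le q\le 2\le p\le\infty$, then
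$$
\Theta_m(W^{\mathbf r}_p,L_q)\asymp m^{-\frac{rd}{d-1}}.
$$
\end{theorem}

Bazarkhanov and Temlyakov~\cite{BT15} had a version of Theorem~\ref{th_poly}
with a logarithmic loss and with a bound on the norms of the summands. To remove
these restrictions, \cite{M22} counts tensors of low signum rank by Warren's
theorem~\cite{W68}, following~\cite{AFR85}. It then passes from tensors to
polynomials by the inequalities of Marcinkiewicz and Bernstein.

We keep the test functions of~\cite{M22}, signed sums of Fej\'er kernels, but
use none of those three results for Theorem~\ref{th_poly}. We form the matrix of
scalar products between the test functions and their approximants, raise its
entries to a power, and compare its trace with its rank. This adapts Alon's
argument for perturbed identity matrices~\cite{A09}. It gives no information on
the signum rank itself.

\section{Approximation of Walsh and trigonometric functions}
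\label{sec_walsh}

Fix $p\in[1,2)$. For a matrix $A$ of order $n$ put
$$
\|A\|:=\max_x\Bigl(\frac1n\sum_y|A_{x,y}|^p\Bigr)^{1/p},\quad
\varrho(A):=\frac{\rank A}{n},\quad
\nu(A):=\sqrt{\varrho(A)\,\|A\|}.
$$
The first two quantities are subadditive, and all three are multiplicative under
the Kronecker product. Denote by $H_{2^k}$ the $k$-th Kronecker power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\begin{statement}
\label{stm_walsh}
Let $q$ be a power of two with $q^{\alpha}\ge64$. For every $s\ge1$ there is a
real matrix $B$ such that
$$
\varrho(B)+\|H_{q^s}-B\|\le(7/8)^s.
$$
\end{statement}

\begin{proof}
Since $H_q^2=qI$, one of the numbers $\lambda=\pm\sqrt q$ is an eigenvalue of
$H_q$ whose eigenspace has dimension at least $q/2$. Write $H_q=P+E$ with
$E:=\lambda I$. Then $\|E\|=q^{-\alpha}\le1/64$, $\|P\|\le65/64$ and
$\varrho(P)\le1/2$, so
$$
\nu(P)+\nu(E)\le\sqrt{65/128}+1/8<7/8.
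$$
Expand $H_{q^s}=(P+E)^{\otimes s}$ into Kronecker products $T$ of the factors
$P$ and $E$. Let $B$ be the sum of those $T$ for which $\varrho(T)\le\|T\|$.
By subadditivity,
\begin{equation}
\label{sort}
\varrho(B)+\|H_{q^s}-B\|\le\sum_T\min\{\varrho(T),\|T\|\}\le\sum_T\nu(T).
\end{equation}
By multiplicativity, the last sum equals $(\nu(P)+\nu(E))^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_walsh}]
Take $q=2^b$, $b:=\lceil6/\alpha\rceil\le6.5/\alpha$, and define $\beta$ by
$q^{-\beta}=7/8$. Then $\beta=b^{-1}\log_2(8/7)>\alpha/35=\delta$. Choose $s$
with $q^{s-1}\le n<q^s$, and view the rows of matrices of order $q^s$ as step
functions on $q^s$ equal subintervals of $[0,1]$. With a suitable order of the
columns, $w_1,\ldots,w_n$ are rows of $H_{q^s}$, and $\|\cdot\|$ is the largest
$L_p$-norm of a row. So the row space of $B$ approximates these functions with
error at most $q^{-s\beta}\le n^{-\beta}$. Its dimension is at most
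$q^{s(1-\beta)}\le qn^{1-\beta}$, which is less than $n^{1-\delta}$ for large
$n$.
\end{proof}

The rest of this section is a by-product and is not needed for
Theorems~\ref{th_walsh}--\ref{th_mixed}. Inequality~\eqref{sort} applies to any
real or complex matrix written as a sum of terms $T$. It also applies to
absolutely convergent series with $\sum\nu(T)<\infty$, because then only
finitely many nonzero terms enter $B$. Let us use this for the functions
$e(kt):=\exp(2\pi ikt)$.

\begin{statement}
\label{stm_trig}
There is an absolute constant $c>0$ such that for $1\le p<2$, $\delta=c\alpha$
and all large $n$ we have, in the complex space $L_p[0,1]$,
$$
d_{n^{1-\delta}}(\{e(kt)\}_{k=1}^n,L_p[0,1])\le n^{-\delta}.
$$
\end{statement}

\begin{proof}
Let $F_q:=(e(xy/q))_{0\le x,y<q}$ and $C:=\sum_{j\ge0}((2\pi)^j/j!)^{1/2}$.
Fix an integer $l$ with $C(15/16)^l\le1/2$.

Step 1 (the matrices are those of~\cite{S26}). Since $F_q^4=q^2I$, we have
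$F_q=P+\lambda I$ with $|\lambda|=\sqrt q$ and $\varrho(P)\le3/4$. If
$q^\alpha\ge256$, then $\nu(P)+\nu(\lambda I)\le7/8+1/16$. Let $q_j$ be the
least power of the $j$-th prime with $q_j^\alpha\ge256$, and from now on let
$q:=q_1\cdots q_l$. Then $\beta:=1/\log_2q\asymp\alpha$. By the Chinese
remainder theorem, $F_q$ is $F_{q_1}\otimes\cdots\otimes F_{q_l}$ up to
permutations of rows and columns. Hence $F_q^{\otimes s}$ is a sum of matrices
$T$ with $\sum\nu(T)\le(15/16)^{ls}$.

Step 2. Let $M=q^s$. As in the fast Fourier transform, use the $q$-ary digits
$x=\sum_{h=1}^s x_hq^{h-1}$ and $y/M=\sum_{h=1}^s y_hq^{-h}$. If $\theta_h(y)$
is the fractional part of $q^hy/M$, then
$$
e(xy/M)=\prod_{h=1}^s e(x_hy_h/q)\cdot
\prod_{h=1}^s\sum_{j\ge0}\frac{(2\pi i)^j}{j!}(x_h/q)^j\theta_h(y)^j.
$$
Thus $F_M=\sum_J c_JD_JF_q^{\otimes s}D'_J$, where $\sum_J|c_J|^{1/2}=C^s$ and
$D_J,D_J'$ are diagonal with entries in $[0,1]$. We have
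$\nu(c_JD_JTD'_J)\le|c_J|^{1/2}\nu(T)$, so~\eqref{sort} gives a matrix $B$ with
$\varrho(B)+\|F_M-B\|\le2^{-s}=M^{-\beta}$.

Step 3. Take $M=q^s$ with $n^{1+\beta/2}\le M<qn^{1+\beta/2}$. For $k\le n$ the
function $e(kt)$ differs from the $k$-th row of $F_M$, viewed as a step
function, by at most $2\pi n/M$. The row space of $B$ therefore gives the error
$(1+2\pi)n^{-\beta/2}$, and its dimension is at most
$M^{1-\beta}\le qn^{1-\beta/2}$. Any $\delta\le\beta/3$ will do.
\end{proof}

\section{Tensor rank and $L_1$-approximation}
\label{sec_tensor}

We work on a product of $d$ probability spaces and write
$\langle f,g\rangle=\int fg$. Suppose that the $j$-th space carries functions
$\varphi^j_1,\ldots,\varphi^j_{n_j}$ with
\begin{equation}
\label{partition}
\varphi^j_i\ge0,\qquad\sum_{i=1}^{n_j}\varphi^j_i\le1,\qquad
\int\varphi^j_i\le\frac1{n_j}.
\end{equation}
Let $N:=n_1\cdots n_d$. For $I=(i_1,\ldots,i_d)$ and a signum tensor
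$\sigma=(\sigma_I)\in\{-1,1\}^N$ put
$$
\varphi_I(x):=\varphi^1_{i_1}(x_1)\cdots\varphi^d_{i_d}(x_d),\qquad
f_\sigma:=\sum_I\sigma_I\varphi_I,\qquad a:=\sum_I\|\varphi_I\|_2^2.
$$
Then $|f_\sigma|\le1$ and $\E\|f_\sigma\|_2^2=a$, where $\E$ denotes the average
over all signs.

\begin{statement}
\label{stm_tensor}
For every $m\ge1$ and $k:=m(n_1+\ldots+n_d)$,
$$
\max_\sigma\Theta_m(f_\sigma,L_1)\ge2^{-d-1}a-\sqrt{k/N}.
$$
\end{statement}

We use two standard facts. First, every real square matrix $M$ satisfies
\begin{equation}
\label{trace}
\Bigl(\sum_\tau|M_{\tau,\tau}|\Bigr)^2\le\rank M\cdot\sum_{\sigma,\tau}M_{\sigma,\tau}^2.
\end{equation}
Indeed, change the signs of columns to make the diagonal nonnegative, and apply
the Cauchy--Schwarz inequality to $\tr M=\tr(\Pi M)$, where $\Pi$ is the
orthogonal projector onto the column space. Second, we have Khintchine's
inequality
\begin{equation}
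\label{khintchine}
\E\Bigl(\sum_I\sigma_Ic_I\Bigr)^{2k}\le\Bigl(k\sum_Ic_I^2\Bigr)^k.
\end{equation}
It follows from a termwise comparison with Gaussian moments and
$(2k-1)!!\le k^k$.

\begin{proof}
Let $\eta>\max_\sigma\Theta_m(f_\sigma,L_1)$. It suffices to show that
$a\le2^{d+1}(\eta+\sqrt{k/N})$, and we may suppose that $\eta<a$. For each
$\tau\in\{-1,1\}^N$ choose a sum of products
$$
g_\tau=\sum_{s=1}^m u_\tau^{1,s}(x_1)\cdots u_\tau^{d,s}(x_d),\qquad
\|f_\tau-g_\tau\|_1<\eta.
$$
The factors may be taken bounded: restrict $g_\tau$ to the product set where all
of them are at most $R$ in modulus, with $R$ large. Consider the matrix
$$
M_{\sigma,\tau}:=\langle f_\sigma,g_\tau\rangle^k,\qquad\sigma,\tau\in\{-1,1\}^N.
$$

\textit{Rank.} We have
$$
\langle f_\sigma,g_\tau\rangle=\sum_I\sigma_I\sum_{s=1}^m\prod_{j=1}^d
\langle\varphi^j_{i_j},u^{j,s}_\tau\rangle.
$$
So $M_{\sigma,\tau}$ is a form of degree $dk$ in the $k$ numbers
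$\langle\varphi^j_i,u^{j,s}_\tau\rangle$, and its coefficients depend only on
$\sigma$. Each monomial contributes a matrix of rank at most one, whence
$$
\rank M\le\binom{dk+k-1}{k-1}\le2^{(d+1)k}.
$$

\textit{Entries.} Since $|f_\sigma|\le1$, the numbers
$\langle f_\sigma,g_\tau\rangle$ and $\langle f_\sigma,f_\tau\rangle$ differ by
at most $\eta$. On the diagonal, Jensen's inequality gives
$$
\E_\tau|M_{\tau,\tau}|\ge(\E_\tau\|f_\tau\|_2^2-\eta)^k=(a-\eta)^k.
$$
For a fixed $\tau$ we have $\langle f_\sigma,f_\tau\rangle=\sum_I\sigma_Ic_I$
with $|c_I|\le\int\varphi_I\le1/N$. By~\eqref{khintchine} and Minkowski's
inequality,
$$
\E_\sigma M_{\sigma,\tau}^2\le(\eta+\sqrt{k/N})^{2k}.
$$

Divide~\eqref{trace} by $4^N$, insert these three estimates and take the root of
degree $2k$. We get $a-\eta\le2^{(d+1)/2}(\eta+\sqrt{k/N})$, which implies the
required inequality.
\end{proof}

\section{Low-rank approximation of smooth functions}
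\label{sec_smooth}

\begin{proof}[Proof of Theorem~\ref{th_poly}]
We normalize the measure on $[-\pi,\pi]$; this affects only $c_2(d)$. For $m=0$
take the polynomial $t\equiv1$. Let $m\ge1$. The rescaled Fej\'er kernel
$$
\psi_n(x):=\frac1n\sum_{|h|<n}\Bigl(1-\frac{|h|}n\Bigr)e^{ihx}
$$
is nonnegative, and its coefficients show that
$$
\sum_{l=1}^n\psi_n(x-2\pi l/n)=1,\qquad\int\psi_n=\frac1n,\qquad
n\int\psi_n^2=\frac{2n^2+1}{3n^2}\ge\frac23.
$$
Hence the functions $\varphi^j_l(x):=\psi_{n_j}(x-2\pi l/n_j)$
satisfy~\eqref{partition}, all $f_\sigma$ lie in $\mathcal T(\mathbf n)_\infty$,
and $a\ge(2/3)^d$. If $m\le(16d\cdot9^d)^{-1}N/\max n_j$, then
$\sqrt{k/N}\le3^{-d}/4$, and Statement~\ref{stm_tensor} gives
$$
\Theta_m(\mathcal T(\mathbf n)_\infty,L_1)\ge3^{-d}/2-3^{-d}/4=3^{-d}/4.
\qedhere
$$
\end{proof}

Theorem~\ref{th_mixed} is now derived as in~\cite{M22}. The class
$W^{\mathbf r}_p$ consists of the convolutions of functions from the unit ball
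of $L_p[-\pi,\pi]^d$ with the kernel
$\prod_{j=1}^d(1+2\sum_{h\ge1}h^{-r}\cos(hx_j-\pi r/2))$. Passing to the cube
$[0,1]^d$ changes only the constants. We quote two classical results. Bernstein's
inequality for the mixed derivative~\cite[\S2.4]{DTU18} says that
$$
n^{-rd}\,\mathcal T(n,\ldots,n)_\infty\subset C(r,d)\,W^{\mathbf r}_\infty.
$$
Temlyakov's upper bound~\cite[Theorem~4.1]{T89} says that
$\Theta_m(W^{\mathbf r}_2,L_2)\ll m^{-rd/(d-1)}$.

\begin{proof}[Proof of Theorem~\ref{th_mixed}]
Apply Theorem~\ref{th_poly} with all $n_j$ equal to
$n:=\lceil(m/c_1(d))^{1/(d-1)}\rceil$. Together with the two quoted results and
the monotonicity of the norms in $p$ and $q$, it yields
\begin{multline*}
m^{-\frac{rd}{d-1}}\ll n^{-rd}\ll\Theta_m(W^{\mathbf r}_\infty,L_1)
\ll\Theta_m(W^{\mathbf r}_p,L_q)\\
\ll\Theta_m(W^{\mathbf r}_2,L_2)\ll m^{-\frac{rd}{d-1}}.\qedhere
\end{multline*}
\end{proof}

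\end{document}
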